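\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SConj}{SConj}
\DeclareMathOperator{\WDep}{F}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{\textbf{Conjugacy, characters, and \\ representations of dimension four}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that conjugacy in free groups and surface groups can be detected in dimension four. Non-conjugate elements remain non-conjugate in a finite quotient contained in $\SL(4,A)$ for a finite commutative ring $A$. Dimension three suffices for elements of a free group outside the commutator subgroup. A homomorphism with non-abelian image is determined up to conjugacy by its characters in $\Sp(4,\C)$, or in any simple group not of type $A_1$ or $A_2$. So Horowitz's trace-preserving symmetries of subgroups have no analogue in these groups. As an application, simultaneous conjugacy of non-commuting tuples in a free group is detected by quotients of order $O(n^{10})$.
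\end{abstract}

\section{Introduction}

A group is \textbf{conjugacy separable} if its non-conjugate elements can be told apart in finite quotients. Free groups have this property \cite{LS}, and so do \textbf{surface groups}, the fundamental groups of closed orientable surfaces of genus at least two \cite{Stebe2}. The classical proofs use quotients whose nilpotency class or permutation degree grows with the elements. Residual finiteness, by contrast, follows from the congruence quotients of one faithful linear representation.

Lawton--Louder--McReynolds \cite{LLM} asked how much of the conjugacy problem can be seen in a fixed dimension. Building on Wehrfritz \cite{Wehrfritz}, they separated any one conjugacy class from all others by a character whose dimension depends on the class. They expected unbounded dimension to be necessary, both for traces and for conjugacy separability. In dimension two there is a real obstruction for traces: Horowitz \cite{Horowitz} found non-conjugate words with the same trace under every representation into $\SL(2,\C)$. Whether this happens in higher dimensions is among the problems listed by Kapovich \cite{Kapovich}. Das--Kabiraj \cite{DK} found linear relations among traces there, but no such pair.

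\paragraph{Congruence quotients.} Our first result shows that conjugacy separability needs only dimension four. Throughout, $F$ is a free group of finite rank $r\ge2$.

\begin{thm}\label{Congruence}
Let $u,v$ be non-conjugate elements of a group $\Gamma$.
\begin{itemize}
\item[(a)] If $\Gamma$ is $F$ or a surface group, there are a finite commutative ring $A$ and a homomorphism $\varphi\colon\Gamma\to\SL(4,A)$ such that $\varphi(u),\varphi(v)$ are not conjugate in $\varphi(\Gamma)$.
\item[(b)] If $\Gamma=F$ and $u\notin[F,F]$, the same holds with $\SL(3,A)$.
\end{itemize}
\end{thm}

The coordinate ring $R$ of the $\Z$--scheme $\SL_4^r$ is a finitely generated domain that embeds in $\C$. Every $\varphi\colon F\to\SL(4,A)$ factors through the tautological representation $F\to\SL(4,R)$. Hence we have the following.

\begin{cor}
There are a finitely generated subring $R\subset\C$ and a faithful representation $F\to\SL(4,R)$ such that every conjugacy class of $F$ is closed in the induced congruence topology.
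\end{cor}

\paragraph{Characters.} Horowitz's examples come from symmetries of entire subgroups. Let $g_1,g_2\in F$ be non-commuting. We call two automorphisms of $\langle g_1,g_2\rangle$ \textbf{Horowitz moves}: the one inverting both $g_i$, and, when $g_1,g_2$ are conjugate in $F$, the one exchanging them. A move preserves traces under every representation $F\to\SL(2,\C)$. The first move, followed by inversion, reverses words. The second is the recursive step in \cite{Horowitz}. These identities are the source of Randol's multiplicities in length spectra \cite{Randol}; see also \cite{Anderson,KLSS}. Our main result rules out every symmetry of this kind in almost all other groups.

\begin{thm}\label{Characters}
Let $\Gamma$ be $F$ or a surface group. Let $\G<\SL(n,\C)$ be a connected semisimple group with a simple factor that is not of type $A_1$ or $A_2$. Let $\alpha,\beta\colon\Lambda\to\Gamma$ be homomorphisms with $\alpha(\Lambda)$ non-abelian. If
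\[ \Tr\rho(\alpha(\lambda))=\Tr\rho(\beta(\lambda))\qquad\text{for all }\lambda\in\Lambda\text{ and all }\rho\in\Hom(\Gamma,\G), \]
then $\alpha$ and $\beta$ are conjugate by an element of $\Gamma$.
\end{thm}

The theorem applies to $\Sp(4,\C)$ and to $\SL(n,\C)$ for all $n\ge4$. It is false for $\SL(2,\C)$. It has the following geometric form.

\begin{cor}\label{Generic}
Let $\G$ be a complex adjoint simple group not of type $A_1$ or $A_2$. For all $\rho\in\Hom(F,\G)$ outside a countable union of proper subvarieties, $\rho$ is faithful and $\rho(F)\cap t\rho(F)t^{-1}$ is cyclic for every $t\in\G-\rho(F)$.
\end{cor}

In particular, this holds for almost every $r$--tuple of orientation-preserving isometries of hyperbolic $d$--space when $d\ge4$. It fails for every faithful representation into $\PGL(2,\C)$, because the first Horowitz move is induced by a half-turn.

Let $\WDep_F(n)$ be the residual finiteness growth of Bou-Rabee \cite{BouRabee}. We write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some constant $C$. Consider pairs of tuples of words of length at most $n$ that are not simultaneously conjugate, where the first tuple generates a non-abelian subgroup. Let $\SConj_F(n)$ be the least $N$ such that each such pair fails to be simultaneously conjugate in some quotient of order at most $N$.

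\begin{cor}\label{Growth}
We have $\WDep_F(n)\preceq\SConj_F(n)\preceq n^{10}\preceq\WDep_F(n)^7$. For the upper bound, subgroups of the groups $\Sp(4,\mathbf{F}_p)$ suffice.
\end{cor}

So for simultaneous conjugacy there is a power relationship with the word problem, of the sort that \cite{LLM} argued against for ordinary conjugacy.

\paragraph{Dimension three.} Type $A_2$ is the one simple type that Theorem \ref{Characters} leaves undecided. Section 4 of \cite{LLM} gives heuristic evidence that Horowitz's construction fails there. We prove that it fails on every non-abelian subgroup.

\begin{thm}\label{Three}
Let $\theta$ be a Horowitz move of $\langle g_1,g_2\rangle<F$, let $H<\langle g_1,g_2\rangle$ be non-abelian, and let $e=\pm1$. Then $\Tr\rho(\theta(h))\ne\Tr\rho(h^e)$ for some $h\in H$ and some $\rho\in\Hom(F,\SL(3,\C))$.
\end{thm}

We do not decide whether two single non-conjugate words can have equal traces on $\SL(3,\C)$ or $\SL(4,\C)$. Theorem \ref{Characters} shows that, in dimension four, such a coincidence never extends to a non-abelian subgroup.

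\paragraph{Method.} A four-dimensional representation can contain two independent two-dimensional ones. Extensions between them record the Fox derivatives \cite{Fox} of a word in their tensor product. When the word has a fixed vector in that product, the Fox derivatives give a bilinear expression from which the word can be read off. The use of triangular representations goes back to the Magnus embedding, which was applied to conjugacy in \cite{RS}. The subspaces in Proposition \ref{Recover} are modelled on the filtrations of Gelfand--Ponomarev \cite{GP}. Lemma \ref{FirstOrder} is in the spirit of the theory of residually reducible pseudocharacters \cite{BC}, and the rank one limits in \S\ref{Families} are akin to the specializations in \cite{Horowitz}.

\section{Preliminaries}

\subsection{Cocycles and periods}

Fix a basis $\mathcal{A}$ of $F$. A \textbf{letter} is an element of $\mathcal{A}^{\pm1}$. Modules are finite-dimensional left modules, so their duals are right modules. A \textbf{cocycle} in a module $M$ is a map $c\colon F\to M$ with $c(gh)=c(g)+gc(h)$. Its values on $\mathcal{A}$ can be prescribed freely. It is a \textbf{coboundary} if $c(g)=(1-g)m$ for some $m\in M$.

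The Cayley tree has vertex set $F$ and an edge from $g$ to $ga$ for each $a\in\mathcal{A}$. For $u\ne1$, let $\mathrm{Ax}(u)\subset F$ be the vertex set of the axis of $u$, and let $\|u\|$ be the translation length. For a reduced word $w$, put
\[ S_w(u)=\{g\in\mathrm{Ax}(u)~:~gw\in\mathrm{Ax}(u)\}. \]
If $\xi\in M^*$ is fixed by $u$, we define its \textbf{periods} by
\[ \Pi_a(u,\xi)=\sum_{g\in\langle u\rangle\backslash S_a(u)}\epsilon_g\,\xi g\ \in M^*,\qquad a\in\mathcal{A}. \]
Here $\epsilon_g=1$ if the edge from $g$ to $ga$ points in the direction of translation, and $\epsilon_g=-1$ otherwise. We have $\xi(c(ug)-c(g))=\xi c(u)$ and $c(ga)-c(g)=gc(a)$. Summing along the axis from $g$ to $ug$ gives
\begin{equation}\label{Period}
\xi c(u)=\sum_{a\in\mathcal{A}}\Pi_a(u,\xi)\,c(a).
\end{equation}
So the numbers $\xi c(u)$, for all cocycles $c$, determine the periods.

\subsection{Pointwise and uniform conjugacy}

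We use two results on conjugacy. Bogopolski--Ventura \cite{BV} proved that two finite tuples in a torsion-free hyperbolic group are simultaneously conjugate if every word takes conjugate values on them. Louder--Touikan \cite{LT} proved that towers over free groups, which include surface groups, are \textbf{freely conjugacy separable}: any two non-conjugate elements have non-conjugate images under some homomorphism to a free group.

\begin{lemma}\label{Uniform}
Let $\Gamma$ be $F$ or a surface group, and let $\alpha,\beta\colon\Lambda\to\Gamma$ with $\alpha(\Lambda)$ non-abelian. If $\alpha(\lambda)$ is conjugate to $\beta(\lambda)$ for all $\lambda\in[\Lambda,\Lambda]$, then $\alpha$ is conjugate to $\beta$.
\end{lemma}

\begin{proof}
The group $\alpha([\Lambda,\Lambda])$ is non-abelian, and non-abelian subgroups of $\Gamma$ have trivial centralizer. By \cite{BV}, there is a conjugator on each finitely generated subgroup of $[\Lambda,\Lambda]$. It is unique once the image is non-abelian. So we may assume $\alpha=\beta$ on $[\Lambda,\Lambda]$. Then each $\beta(\lambda)^{-1}\alpha(\lambda)$ centralizes $\alpha([\Lambda,\Lambda])$ and is therefore trivial.
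\end{proof}

\subsection{Equivariant maps}

Put $X=\Hom(F,\SL(2,\C))$, a smooth irreducible variety.

\begin{lemma}\label{Domain}
\begin{itemize}
\item[(a)] The ring of conjugation-equivariant regular maps $X\to M_2(\C)$ has no zero divisors.
\item[(b)] If $H<F$ is non-abelian, then two of the functions $x\mapsto\Tr x(h)$, $h\in H$, are algebraically independent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Compose a non-zero map with $(B_a)\mapsto(\exp(B_a-\frac12\Tr B_a))$ and take the lowest term of the Taylor series at $0$. This is a non-zero equivariant polynomial map $M_2(\C)^r\to M_2(\C)$. Such maps form the trace ring of generic matrices \cite{Procesi}, which is a domain by Amitsur's theorem; see \cite{Formanek}.

(b) Let $K$ be the field generated over $\C$ by these functions. The tautological representation of $H$ over $\C(X)$ is faithful, hence absolutely irreducible. Its $K$--span is therefore a quaternion algebra over $K$; see \cite[\S3.2]{MR}. By (a), this is a division algebra. By Tsen's theorem, $K$ has transcendence degree at least two.
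\end{proof}

\section{Recovering a conjugacy class from its periods}

\subsection{Free eigenvectors}

Let $E$ be a module over a field $\kk$. An eigenvector $\psi\in E^*$ of $u\ne1$ is \textbf{free} if the $\|u\|$ vectors $\psi g$ are linearly independent, where $g$ runs over representatives of $\langle u\rangle\backslash\mathrm{Ax}(u)$.

\begin{prop}\label{Recover}
Let $u,v\in F$ be non-trivial, and let $\nu\in\kk^\times$ with $\nu\ne\pm1$. Let $\psi,\psi'\in E_1^*$ be free $\nu$--eigenvectors of $u,v$, and let $\omega,\omega'\in E_2^*$ be free $\nu^{-1}$--eigenvectors of $u,v$. If
\[ \Pi_a(u,\psi\otimes\omega)=\Pi_a(v,\psi'\otimes\omega')\qquad\text{for all }a\in\mathcal{A}, \]
then $u$ and $v$ are conjugate.
\end{prop}

\begin{proof}
For a non-empty reduced word $w$, let $N_w\subset E_1^*$ be the span of $\{\psi g:g\in S_w(u)\}$. Define $N'_w$ in the same way from $\psi'$ and $v$. We claim that $N_w=N'_w$.

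The period $\Pi_a(u,\psi\otimes\omega)$ is the tensor $\sum\epsilon_g\,\psi g\otimes\omega g$. The vectors $\omega g$ in this sum are independent, so the tensor has image $N_a$ when viewed as a map $E_2\to E_1^*$. Hence $N_a=N'_a$. As $N_{a^{-1}}=N_aa$, the claim holds for all letters.

If $l$ is a letter and $lw$ is reduced, then $g\in S_{lw}(u)$ exactly when $gl\in S_{l^{-1}}(u)\cap S_w(u)$. Since $\psi$ is free, this gives
\[ N_{lw}=(N_{l^{-1}}\cap N_w)\,l^{-1}. \]
The same formula holds for $v$, and the claim follows by induction.

The sum of the $N_l$ over all letters has dimension $\|u\|$, so $\|u\|=\|v\|$. Let $w$ be a cyclically reduced conjugate of $u$. Then $S_w(u)$ is non-empty, and each $g\in S_w(u)$ satisfies $gw=u^{\pm1}g$. The sign is $+$, because $u$ is not conjugate to $u^{-1}$. So $N_w\ne0$, and $w$ acts on $N_w$ by $\nu$.

Since $N'_w=N_w$, there is some $g\in S_w(v)$, and $gw=v^{\pm1}g$. The non-zero vector $\psi'g\in N_w$ satisfies $\psi'gw=\nu^{\pm1}\psi'g$. As $\nu\ne\nu^{-1}$, the sign is $+$ and $v=gwg^{-1}$.
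\end{proof}

\subsection{A supply of free eigenvectors}\label{Families}

Choose rank one idempotents $P_a\in M_2(\Q)$ and put $P_{a^{-1}}=1-P_a$. Make the choice so that the $2r$ images are distinct. For $\tau\in\C^\times$, define $\rho_\tau\in X$ on letters by
\[ \rho_\tau(l)=\tau P_l+\tau^{-1}P_{l^{-1}}. \]
We have $P_lP_{l'}\ne0$ unless $l'=l^{-1}$. So if $u=l_1\cdots l_L$ is cyclically reduced, then $\Tr\rho_\tau(u)$ is a Laurent polynomial with leading term $C\tau^L$, where $C=\Tr(P_{l_1}\cdots P_{l_L})\ne0$. In particular, $\rho_\tau$ is faithful when $\tau$ is transcendental. Applying the same fact to a commutator shows that $\rho_\tau$ is irreducible on any given non-abelian subgroup when $|\tau|$ is large.

\begin{lemma}\label{Supply}
Let $u,v\ne1$ satisfy $\Tr\rho_\tau(u)=\Tr\rho_\tau(v)$ for all $\tau$. Put $L=\|u\|$ and fix $k\ge1$. If $|\nu|$ is large enough or small enough, there are $\tau_0,\dots,\tau_{L-1}$ with the following properties.
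\begin{itemize}
\item[(a)] The number $\nu$ is a simple eigenvalue of $u$ and of $v$ in each $\Sym^k\rho_{\tau_j}$.
\item[(b)] In the dual of $\bigoplus_j\Sym^k\rho_{\tau_j}$, a $\nu$--eigenvector of $u$ or of $v$ is free if all its $L$ components are non-zero.
\end{itemize}
The $\tau_j$ tend to infinity with $\bigl|\log|\nu|\bigr|$, and they are algebraic if $\nu$ is.
\end{lemma}

\begin{proof}
Replacing $u,v$ by their inverses does not change the axes, so we may assume $|\nu|$ is large. Near $\tau=\infty$, the larger eigenvalue of $\rho_\tau(u)$ and $\rho_\tau(v)$ can be written as $C\eta(\tau)^L$, where $\eta$ is holomorphic and $\eta(\tau)/\tau\to1$. Thus $\eta$ is invertible near infinity. Choose $\eta_0$ with $(C\eta_0^L)^k=\nu$, put $\zeta=e^{2\pi i/kL}$, and define $\tau_j$ by $\eta(\tau_j)=\eta_0\zeta^j$. This gives (a) and the last sentence.

It suffices to prove (b) for $u$, which we may take to be cyclically reduced. Write $u=l_1\cdots l_L$ and $u_p=l_1\cdots l_p$. Since $\tau^{-L}\rho_\tau(u)\to P_{l_1}\cdots P_{l_L}$, there are row eigenvectors $\psi_\tau$ for the larger eigenvalue that converge to a $C$--eigenvector $\psi_\infty$ of this product. For $0\le p<L$ we have
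\[ \tau^{-p}\psi_\tau\rho_\tau(u_p)\longrightarrow\psi_\infty P_{l_1}\cdots P_{l_p}\ne0. \]
Choose a column vector $z$ that is killed by none of these limits. As $\nu\to\infty$,
\[ \eta_0^{-kp}\bigl(\psi_{\tau_j}\rho_{\tau_j}(u_p)z\bigr)^k\longrightarrow b_p\,\zeta^{kjp},\qquad b_p\ne0. \]
The limit is a Vandermonde matrix in the $L$th roots of unity, times an invertible diagonal matrix. So the eigenvector $(\psi_{\tau_j}^k)_j$ is free for large $|\nu|$. By (a), any other $\nu$--eigenvector with non-zero components is its image under a module automorphism.
\end{proof}

\section{Proof of Theorem \ref{Congruence}}

\begin{proof}[Proof of (a)]
By \cite{LT}, we may assume $\Gamma=F$. If $\Tr\rho_\tau(u)$ and $\Tr\rho_\tau(v)$ are different Laurent polynomials, we specialize $\tau$ to a finite field in which they differ. So assume that they are equal. Then neither $u$ nor $v$ is trivial.

Let $\nu$ be a large integer. Apply Lemma \ref{Supply} with $k=1$ to $\nu$ and to $\nu^{-1}$. We get two-dimensional modules $V_i$ and $W_j$ over a number field, for $0\le i,j<L$. Put $E_1=\bigoplus V_i$ and $E_2=\bigoplus W_j$. The conclusions of the lemma, and the condition $\nu\ne0,\pm1$, amount to the non-vanishing of finitely many algebraic numbers. They therefore survive reduction modulo a suitable prime, and we now work over its finite residue field $\kk$.

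Since $W_j$ is self-dual, $V_i\otimes W_j\cong\Hom(W_j,V_i)$. Each cocycle $c$ in this module gives a homomorphism
\[ F\to\SL(4,\kk),\qquad g\longmapsto\begin{pmatrix}g|_{V_i}&c(g)\,g|_{W_j}\\0&g|_{W_j}\end{pmatrix}. \]
There are finitely many triples $(i,j,c)$. Together they define $\varphi\colon F\to\SL(4,A)$, where $A$ is a product of copies of $\kk$.

Suppose that $\varphi(u),\varphi(v)$ are conjugate in $\varphi(F)$. After conjugating $u$ in $F$, we have $\varphi(u)=\varphi(v)$. Then $u$ and $v$ act identically on $E_1$ and on $E_2$, and $c(u)=c(v)$ for every cocycle $c$ in $E_1\otimes E_2$. Choose a $\nu$--eigenvector $\psi\in E_1^*$ and a $\nu^{-1}$--eigenvector $\omega\in E_2^*$ of $u$, with all components non-zero. They are free eigenvectors of both $u$ and $v$. By \eqref{Period}, the periods of $\psi\otimes\omega$ for $u$ and for $v$ agree. Proposition \ref{Recover} shows that $u$ and $v$ are conjugate, a contradiction.
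\end{proof}

In dimension three, one of the two modules is replaced by a character. We use it to show that a profinite conjugator is rational.

\begin{proof}[Proof of (b)]
Suppose that $\varphi(u),\varphi(v)$ are conjugate in $\varphi(F)$ for every $\varphi\colon F\to\SL(3,A)$ with $A$ finite. These homomorphisms are closed under finite products. By compactness, there is a single $t$ in the profinite completion $\widehat F$ with $\varphi(t^{-1}ut)=\varphi(v)$ for all of them.

Choose $a\in\mathcal{A}$ whose exponent sum $h\colon F\to\Z$ has $m=h(u)\ne0$. We may replace $t$ by $u^nt$ for any $n\in\widehat\Z$. Since $\widehat\Z=\Z+m\widehat\Z$, we may assume $h(t)\in\Z$.

Let $p\nmid m$ be a large prime. The principal congruence subgroup $\Gamma(p)<\SL(2,\Z)$ is the fundamental group of a surface of genus at least $r$ with several punctures. Identify $F$ with the free factor generated by one standard generator from each of $r$ handles. All non-trivial elements of $F$ are then hyperbolic. Let $\bar t\in\SL(2,\widehat\Z)$ be the image of $t$. It satisfies $\bar t\equiv1\bmod p$ and $\bar t^{-1}u\bar t=v$.

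Let $\mu$ be an eigenvalue of $u$. It is a quadratic unit congruent to $1$ at every prime above $p$. We can therefore choose a unit $\vartheta$ with $\vartheta^{3m}\mu=1$, and a prime $\mathfrak p$ of $K=\Q(\vartheta)$ above $p$, such that $\vartheta\equiv1\bmod\mathfrak p$. Let $F$ act on $\mathcal{O}_K^2$ by $\pi(g)=\vartheta^{3h(g)}g$. The eigenvalues of $\pi(u)$ are $1$ and $\mu^{-2}$.

Let $\psi\in K^2$ be a row vector fixed by $\pi(u)$, scaled to be integral and non-zero at $\mathfrak p$. Choose $z\in\mathcal{O}_K^2$ with $\psi z\not\equiv0\bmod\mathfrak p$. Let $c$ be the cocycle with $c(a)=z$ that vanishes on the rest of $\mathcal{A}$. Since $\pi$ is trivial modulo $\mathfrak p$, we have
\[ \psi c(u)\equiv m\,\psi z\not\equiv0\pmod{\mathfrak p}. \]

The homomorphism
\[ g\longmapsto\vartheta^{-2h(g)}\begin{pmatrix}\pi(g)&c(g)\\0&1\end{pmatrix} \]
takes values in $\SL(3,\mathcal{O}_K)$. Reducing it modulo every positive integer gives $\pi(t^{-1}ut)=\pi(v)$ and $c(t^{-1}ut)=c(v)$ over $\mathcal{O}_K\otimes\widehat\Z$. So $\psi\pi(t)=\kappa\psi'$, where $\psi'\in K^2$ spans the fixed line of $\pi(v)$ and $\kappa\in K\otimes\widehat\Z$. The cocycle identity gives
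\[ \kappa\,\psi'c(v)=\psi\pi(t)\,c(t^{-1}ut)=\psi c(u)\in K^\times. \]
Hence $\kappa\in K$. As $h(t)\in\Z$, we get $\psi\bar t\in K^2$.

The two coordinates of $\psi$ are linearly independent over $\Q$, since $u$ is hyperbolic. Extending them to a $\Q$--basis of $K$ shows that the entries of $\bar t$ lie in $\Q\cap\widehat\Z=\Z$. Thus $\bar t\in\Gamma(p)$. Retracting $\Gamma(p)$ onto $F$, we see that $u$ and $v$ are conjugate in $F$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Characters} and its corollaries}

\subsection{First-order deformations}

Characters determine the two off-diagonal parts of a deformation only up to reciprocal scalars. When a duality relates the two parts, the scalar is confined to two values.

Let $E_1,E_2$ be non-isomorphic, irreducible, self-dual complex $\Lambda$--modules. Put $O_{12}=\Hom(E_2,E_1)$ and $O_{21}=\Hom(E_1,E_2)$. Let $\sigma_s,\sigma'_s$ be holomorphic families of representations of $\Lambda$ on $E_1\oplus E_2$, both equal to the direct sum at $s=0$. Assume that their derivatives $D,D'$ at $s=0$ take values in $O=O_{12}\oplus O_{21}$.

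\begin{lemma}\label{FirstOrder}
Suppose there are a linear isomorphism $J\colon O_{12}\to O_{21}$ and a sign $e$ such that, for all $\lambda\in\Lambda$,
\[ D_{21}(\lambda)=JD_{12}(\lambda^{-1}),\qquad D'_{21}(\lambda)=eJD'_{12}(\lambda^{-1}). \]
If $\sigma_s$ and $\sigma'_s$ have the same character for all $s$, then there is $\kappa$ with $\kappa^2=e$ such that $\lambda\mapsto(D'_{12}-\kappa D_{12})(\lambda)\,\sigma_0(\lambda)^{-1}$ is a coboundary in $O_{12}$.
\end{lemma}

\begin{proof}
Extend all maps linearly to $\C\Lambda$. The image of $\sigma_0$ is $B=\End E_1\times\End E_2$. Let $I$ be its kernel. The maps $D,D'$ are derivations, so they restrict to bimodule maps $I\to O$. The summands $O_{12},O_{21}$ are non-isomorphic simple bimodules.

Since the $E_i$ are self-dual, $I$ is stable under the linear extension of $\lambda\mapsto\lambda^{-1}$. By hypothesis, $D_{12}$ then vanishes on $I$ exactly when $D_{21}$ does. So $D(I)$ is $0$ or $O$, and likewise for $D'(I)$.

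For $b,b'\in I$ we have
\[ \Tr\sigma_s(bb')=s^2\Tr(D(b)D(b'))+O(s^3). \]
Thus $D$ and $D'$ pull back the trace form of $O$ to the same form on $I$. The trace form is non-degenerate on $O$, so $D|_I$ and $D'|_I$ have the same kernel, namely the radical of this form.

If both vanish, let $\kappa$ be either square root of $e$. Otherwise they differ by a bimodule automorphism of $O$, which acts by scalars $\kappa,\kappa'$ on $O_{12},O_{21}$. It preserves the trace form, so $\kappa\kappa'=1$. The hypothesis gives $\kappa'=e\kappa$, and so $\kappa^2=e$.

In both cases, the derivation $D'_{12}-\kappa D_{12}$ vanishes on $I$. It descends to the semisimple algebra $B$, where every derivation into a bimodule is inner.
\end{proof}

\subsection{The groups $\Sp(4,\C)$ and $G_2$}

Let $\mathbf S$ be $\Sp(4,\C)$ or $G_2$, acting on $E=\C^4$ or $\C^7$ and preserving a non-degenerate bilinear form. There is a standard homomorphism $\SL_2\times\SL_2\to\mathbf S$. Let $V,W$ be the two-dimensional modules of the two factors. Then $E$ is an orthogonal sum $E_1\oplus E_2$, and the Lie algebra of $\mathbf S$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus M$ with $M=V\otimes\Sym^kW$, where
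\[ (E_1,E_2,k)=(V,\,W,\,1)\ \text{ for }\Sp(4,\C),\qquad(E_1,E_2,k)=(V\otimes W,\,\Sym^2W,\,3)\ \text{ for }G_2. \]
The element $(-1,1)$ acts by $-1$ on $E_1$ and $M$, and trivially on $E_2$. So $M\subset O_{12}\oplus O_{21}$. Elements of $M$ are skew-adjoint, so the projection $M\to O_{12}$ is injective. It has an $(\SL_2\times\SL_2)$--equivariant left inverse.

\begin{prop}\label{RankTwo}
Let $\alpha,\beta\colon\Lambda\to F$ with $\alpha(\Lambda)$ non-abelian. Suppose $\rho\alpha$ and $\rho\beta$ have the same character on $E$ for every $\rho\in\Hom(F,\mathbf S)$. Then $\alpha(\lambda)$ is conjugate to $\beta(\lambda)$ for every $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
Restricting to the first factor $\SL_2$ shows that $x\alpha$ and $x\beta$ have the same character for all $x\in X$. Let $\Omega\subset X$ be the dense open set on which $x\alpha$ is irreducible, and put
\[ \widetilde\Omega=\{(x,t)\in\Omega\times\SL(2,\C)~:~x\beta=t^{-1}(x\alpha)t\}. \]
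Over $\Omega$, the intertwiners form a line bundle whose non-zero elements are invertible. So $\widetilde\Omega\to\Omega$ is an \'etale double cover. Fix a connected component $\Omega_1$. It is smooth and irreducible, and it maps onto $\Omega$.

Let $\mathcal P=\Omega_1\times\Omega_1\times M^r$. A point of $\mathcal P$ consists of $(x,t)$, $(y,t')$, and a cocycle $c\colon F\to M$ for the action by $(x,y)$. Let $\Lambda$ act on $M$ and $E$ through $(x\alpha,y\alpha)$, and write $g=(t,t')$. For $\kappa=\pm1$, the map
\[ b_\kappa(\lambda)=g\,c(\beta(\lambda))-\kappa\,c(\alpha(\lambda)) \]
is a cocycle of $\Lambda$ in $M$. The first three steps show that, for one value of $\kappa$, it is a coboundary at every point of $\mathcal P$.

\medskip\noindent\emph{Step 1: general points.} The condition that $E_1,E_2$ are irreducible and non-isomorphic under $\Lambda$ is Zariski open. It holds for $x=\rho_\tau$ and $y=\rho_{\tau'}$ with $\tau,\tau'$ algebraically independent. Indeed, $x\alpha$ and $y\alpha$ then have Zariski dense images and different squared traces. By Goursat's lemma, $\Lambda$ has dense image in $\SL_2\times\SL_2$.

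At a point satisfying the condition, let $\rho_0\colon F\to\mathbf S$ be given by $(x,y)$, and define a family in $\Hom(F,\mathbf S)$ by $a\mapsto\exp(s\,c(a))\rho_0(a)$ for $a\in\mathcal A$. Let $\sigma_s$ be its composition with $\alpha$. Let $\sigma'_s$ be its composition with $\beta$, followed by $m\mapsto gmg^{-1}$. Both families preserve the bilinear form, so Lemma \ref{FirstOrder} applies with $J$ the adjoint map and $e=1$. Applying the left inverse $O_{12}\to M$, we find that $b_1$ or $b_{-1}$ is a coboundary.

\medskip\noindent\emph{Step 2: points without invariants.} Let $\mathcal P_0\subset\mathcal P$ be the open set on which $M$ has no non-zero $\Lambda$--invariant vector. Near a point of $\mathcal P_0$, there are finitely many $\lambda_i$ for which $m\mapsto((1-\lambda_i)m)_i$ has a left inverse depending regularly on the point. This left inverse gives the only possible solution $m$ of
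\begin{equation}\label{Cob}
b_\kappa(\lambda)=(1-\lambda)m\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
So solvability of \eqref{Cob} is a closed condition on $\mathcal P_0$. By Step 1 and irreducibility, there is one value of $\kappa$ for which \eqref{Cob} has a regular solution $m\colon\mathcal P_0\to M$. Fix this $\kappa$.

\medskip\noindent\emph{Step 3: all points.} We check that $\mathcal P-\mathcal P_0$ has codimension at least two. By Lemma \ref{Domain}(b), there are algebraically independent trace functions $f_1,f_2$ of elements of $\alpha(\Lambda)$.

If $k=1$, an invariant vector forces $x\alpha\cong y\alpha$, and so $f_i(x)=f_i(y)$ for $i=1,2$. A divisor in $\Omega\times\Omega$ dominates at least one factor, while a general fiber of $(f_1,f_2)$ has codimension two. So these equations hold on no divisor.

If $k=3$, an invariant vector forces $x\alpha$ to be a constituent of $\Sym^3(y\alpha)$. This confines $y$ to a proper closed subset. For each such $y$, it confines $x$ to finitely many fibers of $f_1$.

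Since $\mathcal P$ is smooth, $m$ extends to a regular map on $\mathcal P$. Thus \eqref{Cob} holds everywhere.

\medskip\noindent\emph{Step 4: periods.} Let $u=\alpha(\lambda)$ and $v=\beta(\lambda)$. They have the same trace under each $\rho_\tau$, so we may assume both are non-trivial. Take $\nu$ large. Apply Lemma \ref{Supply} to $\nu$ with exponent $1$, and to $\nu^{-1}$ with exponent $k$. This gives representations $x_i$ and $y_j$, which lie in $\Omega$ when $\nu$ is large. Choose lifts $(x_i,t_i)$ and $(y_j,t'_j)$ in $\Omega_1$.

Let $\psi_i$ be a $\nu$--eigenvector of $u$ in the dual of $x_i$, and let $\omega_j$ be a $\nu^{-1}$--eigenvector of $u$ in the dual of $\Sym^ky_j$. Then $\psi'_i=\psi_it_i$ and $\omega'_j=\kappa\,\omega_jt'_j$ are eigenvectors of $v$ with the same eigenvalues. The functional $\psi_i\otimes\omega_j$ kills the right side of \eqref{Cob} at $\lambda$. Therefore
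\[ (\psi_i\otimes\omega_j)\,c(u)=(\psi'_i\otimes\omega'_j)\,c(v) \]
for all $i,j$ and all cocycles $c$ in $x_i\otimes\Sym^ky_j$. By \eqref{Period} and Lemma \ref{Supply}, the vectors $(\psi_i)$, $(\psi'_i)$, $(\omega_j)$, $(\omega'_j)$ satisfy the hypotheses of Proposition \ref{Recover}. So $u$ and $v$ are conjugate.
\end{proof}

\subsection{Proof of Theorem \ref{Characters}}

We need two facts about a complex simple group $\mathbf S$. Borel \cite{Borel} proved that the word map $\mathbf S^r\to\mathbf S$ of a non-trivial word is dominant. Breuillard--Green--Guralnick--Tao \cite{BGGT} proved that $\mathbf S$ contains a non-abelian free subgroup all of whose non-abelian subgroups are Zariski dense. A subgroup of $\mathbf S$ is dense exactly when it is infinite and acts irreducibly on the Lie algebra, and irreducibility is an open condition. So, outside a countable union of proper subvarieties, every $\rho\in\Hom(F,\mathbf S)$ is faithful and maps each non-abelian subgroup to a dense subgroup. We call such a $\rho$ \textbf{strongly dense}.

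\begin{proof}[Proof of Theorem \ref{Characters}]
Suppose first that $\Gamma=F$. The Dynkin diagram of $\G$ contains $A_3$, $B_2$ or $G_2$, and $\Sp(4,\C)<\SL(4,\C)$. So there is a non-trivial homomorphism $\mathbf S\to\G$ with $\mathbf S$ equal to $\Sp(4,\C)$ or $G_2$. The trace pulls back to a non-constant class function $\chi$ on $\mathbf S$. By Borel's theorem, $\alpha$ and $\beta$ have the same kernel, so $\beta(\Lambda)$ is non-abelian too.

Let $\rho\in\Hom(F,\mathbf S)$ be strongly dense. The Zariski closure of $(\rho\alpha,\rho\beta)(\Lambda)$ maps onto both factors of $\mathbf S\times\mathbf S$. It is a proper subgroup, since $\chi(g)=\chi(g')$ on it. By Goursat's lemma, it is the graph of an automorphism modulo the center, and every automorphism of $\mathbf S$ is inner. Hence $\rho\alpha$ and $\rho\beta$ are conjugate on $[\Lambda,\Lambda]$.

Strongly dense representations are Zariski dense in $\Hom(F,\mathbf S)$. So $\rho\alpha$ and $\rho\beta$ have the same character on $E$ along $[\Lambda,\Lambda]$ for every $\rho$. Proposition \ref{RankTwo}, applied to $[\Lambda,\Lambda]$, and Lemma \ref{Uniform} finish this case.

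Now let $\Gamma$ be a surface group, and suppose that $\alpha,\beta$ are not conjugate. By Lemma \ref{Uniform}, $\alpha(\lambda)$ and $\beta(\lambda)$ are not conjugate for some $\lambda\in[\Lambda,\Lambda]$. By \cite{LT}, they remain non-conjugate under some $f\colon\Gamma\to F$. One of the two images is non-trivial, so one of $f\alpha,f\beta$ has non-abelian image. The trace hypothesis passes to $f\alpha,f\beta$, and this contradicts the free case.
\end{proof}

\subsection{Proof of Corollaries \ref{Generic} and \ref{Growth}}

\begin{proof}[Proof of Corollary \ref{Generic}]
There are countably many non-conjugate pairs $\alpha,\beta\colon F_2\to F$ with $\alpha(F_2)$ non-abelian. By Theorem \ref{Characters}, each pair has equal adjoint characters only on a proper subvariety of $\Hom(F,\G)$. Let $\rho$ be strongly dense and outside all these subvarieties.

If $\rho(F)\cap t\rho(F)t^{-1}$ is not cyclic, then $\rho\alpha=t(\rho\beta)t^{-1}$ for some injections $\alpha,\beta\colon F_2\to F$. By the choice of $\rho$, we have $\alpha=\gamma\beta\gamma^{-1}$ for some $\gamma\in F$. Then $t^{-1}\rho(\gamma)$ centralizes the dense subgroup $\rho\beta(F_2)$, so $t=\rho(\gamma)$.
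\end{proof}

\begin{proof}[Proof of Corollary \ref{Growth}]
For the first inequality, use the tuples $(a,b,w)$ and $(a,b,1)$, where $a,b\in\mathcal A$ are distinct. The last follows from the bound $\WDep_F(n)\succeq n^{3/2}/(\log n)^5$ of Bradford--Thom \cite{BT}.

For the middle one, regard the tuples as homomorphisms $\alpha,\beta$ from a free group. By Theorem \ref{Characters}, $\rho\alpha$ and $\rho\beta$ have different characters for some $\rho\in\Hom(F,\Sp(4,\C))$. The algebra generated by $\rho\alpha\oplus\rho\beta$ has dimension at most $32$, so it is spanned by products of at most $32$ generators. Hence there is $\lambda$ such that $u=\alpha(\lambda)$ and $v=\beta(\lambda)$ have length at most $32n$ and $\Tr\rho(u)\ne\Tr\rho(v)$.

We now reduce modulo a prime, as in \cite{BouRabee,LLM}. Parametrize $\Sp(4,\C)$ by a fixed product of root subgroups, which are defined over $\Z$. Then $\Tr\rho(u)-\Tr\rho(v)$ is a non-zero integer polynomial in a fixed number of variables. Its degree is at most $Cn$ and its coefficients are at most $e^{Cn}$ in absolute value, where $C$ depends only on $r$. By Chebyshev's estimates, there is $C'$ such that the product of the primes in $(Cn,C'n]$ exceeds $e^{Cn}$. So the polynomial is non-zero modulo one of these primes $p$. Its degree is less than $p$, so it is non-zero at some point over $\mathbf F_p$. This point gives a homomorphism $F\to\Sp(4,\mathbf F_p)$ under which $u$ and $v$ have different traces. Finally, $|\Sp(4,\mathbf F_p)|<p^{10}$.
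\end{proof}

\section{Horowitz's construction: Proof of Theorem \ref{Three}}

Suppose that $\Tr\rho(\theta(h))=\Tr\rho(h^e)$ for all $h\in H$ and all $\rho\in\Hom(F,\SL(3,\C))$. Define $\Omega$ and $\widetilde\Omega$ as in Proposition \ref{RankTwo}, with $\Lambda=H$, $\alpha$ the inclusion and $\beta=\theta$.

\subsection{The double cover is irreducible}

Put $T(x)=x(g_1g_2)-x(g_2g_1)$ for the first move, and $T(x)=x(g_1)-x(g_2^{-1})$ for the second. In each case $T$ is non-zero, equivariant and traceless. The Cayley--Hamilton theorem gives $x(h)T=Tx(\theta(h))$. So $\widetilde\Omega$ is birational to the cover of $X$ obtained by adjoining $\sqrt{\det T}$.

If $\det T$ were a square, then $-\det T=f^2$ for a regular invariant function $f$. We would have $(T-f)(T+f)=0$, contrary to Lemma \ref{Domain}(a). Hence $\widetilde\Omega$ is irreducible.

\subsection{Every cocycle becomes a coboundary on $H$}

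Let $(x,t)\in\widetilde\Omega$, and let $c$ be a cocycle of $F$ in $V=\C^2$ for the action by $x$. Give $V\oplus\C$ the sum of the standard symplectic form on $V$ and the standard symmetric form on $\C$. Let $\dagger$ denote the adjoint. On off-diagonal blocks, $\dagger\dagger=-1$.

Put $Z_{12}(g)=c(g)\in\Hom(\C,V)$ and $Z_{21}(g)=Z_{12}(g^{-1})^\dagger$. Then $Z=Z_{12}+Z_{21}$ is a derivation for $x\oplus1$. As $F$ is free, $Z$ is the derivative of a family $\rho^s\colon F\to\SL(3,\C)$ through $x\oplus1$. For $h\in H$, put
\[ \sigma_s(h)=\begin{cases}\rho^s(h)&\text{if }e=1,\\ \rho^s(h^{-1})^\dagger&\text{if }e=-1,\end{cases}\qquad\quad\sigma'_s(h)=(t\oplus1)\,\rho^s(\theta(h))\,(t\oplus1)^{-1}. \]
These families have the same character, and the derivative of $\sigma_s$ is $eZ_{12}+Z_{21}$. So Lemma \ref{FirstOrder} applies with $J=e\dagger$. It shows that
\[ h\longmapsto t\,c(\theta(h))-\kappa\,c(h) \]
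is a coboundary on $H$ for some $\kappa$ with $\kappa^2=e$.

The module $V$ has no non-zero $H$--invariant vector for $x\in\Omega$. By the argument of Step 2, one value of $\kappa$ works on all of the irreducible variety $\widetilde\Omega\times V^r$. Applying this to both $t$ and $-t$ and adding, we see that $c|_H$ is a coboundary. In other words, $H$ has a fixed point in every affine action of $F$ on $\C^2$ whose linear part lies in $\Omega$.

\subsection{An affine action without a fixed point}

After conjugating $H$, the vertex $1$ is a branch point of its minimal subtree. Every edge of that subtree lies on an axis. So $H$ contains cyclically reduced elements $h_1,h_2,h_3$ with distinct last letters $l_1,l_2,l_3$.

Choose points $z_a=z_{a^{-1}}\in\C^2$, and let each letter act by $z\mapsto z_l+\rho_\tau(l)(z-z_l)$. Let $f_l$ be an affine function with zero set $z_l+\ker P_l$. The three lines $f_{l_i}=0$ have distinct directions. One of the $l_i$ is not inverse to either of the others, so we can move its line alone and arrange that the lines are not concurrent. Then $f_{l_1},f_{l_2},f_{l_3}$ are linearly independent.

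The group $F$ acts on the right on the three-dimensional space of affine functions. As $\tau\to\infty$, the operator $\tau^{-1}l$ converges to a rank one operator with image $\C f_l$. The product of these limits along a cyclically reduced word has non-zero trace, as in \S\ref{Families}. So $h_i$ has an eigenfunction that converges to $f_{l_i}$ and whose eigenvalue tends to infinity.

For large $\tau$, these three eigenfunctions span all affine functions, and so they have no common zero. But a fixed point of $h_i$ is a zero of its eigenfunction. Thus $H$ has no fixed point, although $\rho_\tau\in\Omega$. This contradiction proves Theorem \ref{Three}.\qed

\begin{thebibliography}{99}
\small

\bibitem{Anderson}
J.~W.~Anderson, \emph{Variations on a theme of Horowitz}, London Math. Soc. Lecture Note Ser. \textbf{299} (2003), 307--341.

\bibitem{BC}
J.~Bella\"iche, G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

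\bibitem{BV}
O.~Bogopolski, E.~Ventura, \emph{On endomorphisms of torsion-free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{21} (2011), 1415--1446.

\bibitem{Borel}
A.~Borel, \emph{On free subgroups of semisimple groups}, Enseign. Math. \textbf{29} (1983), 151--164.

\bibitem{BouRabee}
K.~Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra \textbf{323} (2010), 729--737.

\bibitem{BT}
H.~Bradford, A.~Thom, \emph{Short laws for finite groups and residual finiteness growth}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6447--6462.

\bibitem{BGGT}
E.~Breuillard, B.~Green, R.~Guralnick, T.~Tao, \emph{Strongly dense free subgroups of semisimple algebraic groups}, Israel J. Math. \textbf{192} (2012), 347--379.

\bibitem{DK}
D.~Das, A.~Kabiraj, \emph{Non-injectivity of the trace map for character varieties}, arXiv:2605.18649 (2026).

\bibitem{Formanek}
E.~Formanek, \emph{The polynomial identities and invariants of $n\times n$ matrices}, CBMS Regional Conf. Ser. in Math. \textbf{78}, 1991.

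\bibitem{Fox}
R.~H.~Fox, \emph{Free differential calculus. I}, Ann. of Math. \textbf{57} (1953), 547--560.

\bibitem{GP}
I.~M.~Gelfand, V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{Horowitz}
R.~Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

\bibitem{Kapovich}
I.~Kapovich, \emph{On quantitative aspects of trace polynomials}, arXiv:2605.25265 (2026).

\bibitem{KLSS}
I.~Kapovich, G.~Levitt, P.~Schupp, V.~Shpilrain, \emph{Translation equivalence in free groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1527--1546.

\bibitem{LLM}
S.~Lawton, L.~Louder, D.~B.~McReynolds, \emph{Decision problems, complexity, traces, and representations}, Groups Geom. Dyn. \textbf{11} (2017), 165--188.

\bibitem{LT}
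L.~Louder, N.~Touikan, \emph{Magnus pairs in, and free conjugacy separability of, limit groups}, Geom. Dedicata \textbf{196} (2018), 187--201.

\bibitem{LS}
R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial group theory}, Springer--Verlag, 1977.

\bibitem{MR}
C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic 3--manifolds}, Springer--Verlag, 2003.

\bibitem{Procesi}
C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Randol}
B.~Randol, \emph{The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. \textbf{78} (1980), 455--456.

\bibitem{RS}
V.~N.~Remeslennikov, V.~G.~Sokolov, \emph{Some properties of a Magnus embedding}, Algebra and Logic \textbf{9} (1970), 342--349.

\bibitem{Stebe2}
P.~F.~Stebe, \emph{Conjugacy separability of certain Fuchsian groups}, Trans. Amer. Math. Soc. \textbf{163} (1972), 173--188.

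\bibitem{Wehrfritz}
B.~A.~F.~Wehrfritz, \emph{Conjugacy separating representations of free groups}, Proc. Amer. Math. Soc. \textbf{40} (1973), 52--56.

\end{thebibliography}
\end{document}
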